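# The holographic inverse problem: existence and uniqueness of the potential

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the equation of state of the black branes of Einstein–scalar gravity determines the scalar potential. The result is local: the temperature–entropy curve up to the horizon value $\phi_1$ determines $V$ on $[0,\phi_1]$, and conversely. The potential is only assumed smooth, and the curve may have the folds of a first order transition. We characterize the equations of state that occur at high temperature and give an explicit condition for a dual to exist at all temperatures. We also show that the adiabatic formula of Gubser and Nellore is an exact upper bound for the speed of sound, and that some subconformal equations of state have no dual.

## 1. Introduction

Gravity coupled to one scalar field is the standard holographic model of a nonconformal plasma. Since the work of Gubser–Nellore [7] and Gürsoy–Kiritsis–Mazzanti–Nitti [8], its potential has been chosen by fitting black brane thermodynamics to a given equation of state. Two questions underlie this practice. Does the equation of state determine the potential? Which equations of state occur? For relevant deformations above the Breitenlohner–Freedman bound, we answer the first question. We answer the second completely at high temperature and in part at all temperatures.

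We begin with the setting. Fix $d\ge2$ and consider the action

$$\frac1{16\pi G}\int d^{d+1}y\,\sqrt{-\det}\ \Big[\mathrm{Scal}-\tfrac12(\partial\phi)^2-V(\phi)\Big],\tag{1.1}$$

where $V\in C^\infty[0,\phi_{\max})$, $\phi_{\max}\le\infty$, and, in units of the anti-de Sitter radius,

$$V(\phi)=-d(d-1)-\tfrac12\nu(d-\nu)\phi^2+O(\phi^3),\qquad 0<\nu<d/2.\tag{1.2}$$

Thus $\phi$ is dual to an operator of dimension $d-\nu$. A *black brane* is a solution

$$e^{2A(r)}\big(-h(r)\,dy_0^2+dy_1^2+\dots+dy_{d-1}^2\big)+h(r)^{-1}dr^2,\qquad\phi=\phi(r),\tag{1.3}$$

smooth for $r\ge r_H$, where $r_H$ is a simple zero of $h$. Up to changes of coordinates, it is determined by $\phi_H=\phi(r_H)$.

Call $\phi_H$ *regular* if $V'<0$ on $(0,\phi_H]$ and $\phi$ decreases to $0$ with $d\log\phi/dA\to-\nu$. This is the usual boundary condition with a nonzero source. We then fix a mass scale $\Lambda>0$ and normalize by $h\to1$ and $\phi e^{\nu A}\to c_d\Lambda^\nu$, where $c_d=\sqrt{2(d-1)/d}$. The temperature, entropy density and speed of sound are

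$$T=\frac{e^{A(r_H)}h'(r_H)}{4\pi},\qquad s=\frac{e^{(d-1)A(r_H)}}{4G},\qquad c_s^2=\frac{d\log T}{d\log s}.\tag{1.4}$$

A *model* is a triple $(V,G,\Lambda)$. We will see that all small $\phi_H$ are regular. The *branch* is the maximal interval $(0,\phi_*)$ of regular values, and the *equation of state* is the curve traced by $(T,s)$ along it. The parameter $\phi_H$ is not part of the data.

THEOREM 1.1. *Let $(V_j,G_j,\Lambda_j)$, $j=1,2$, be models, and let $\phi_j$ lie in the branch of the $j$-th model. The arcs traced by $(T,s)$ on $(0,\phi_1]$ and $(0,\phi_2]$ agree up to an increasing change of parameter if and only if*

$$G_1=G_2,\quad\Lambda_1=\Lambda_2,\quad\phi_1=\phi_2,\quad V_1=V_2\ \text{ on }[0,\phi_1].$$

Neither $T$ nor $s$ need be monotone along the arcs. The next theorem identifies the possible data at high temperature.

THEOREM 1.2. *A function $s(T)$ agrees for large $T$ with the initial arc of the equation of state of a model obeying (1.2) if and only if*

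$$s/T^{d-1}=F(T^{-\nu}),\qquad F\in C^\infty[0,\varepsilon),\quad F(0)>0,\quad F'(0)=0,\quad F''(0)<0.\tag{1.5}$$

A one-sided condition on the speed of sound gives existence at all temperatures.

THEOREM 1.3. *Let $T(s)$ be smooth and positive on $(s_0,\infty)$, $s_0\ge0$, with $T(\infty)=\infty$, and let (1.5) hold for large $s$. Suppose that for some $\beta\ge-1$ and all $s>s_0$,*

$$\beta\le c_s^2<\frac1{d-1},\qquad\frac{d\log\big(1-(d-1)c_s^2\big)}{d\log s}\le\frac{1+\beta}9.\tag{1.6}$$

*Then the whole graph of $T(s)$ is the equation of state of a model.*

The last inequality is automatic if $c_s^2$ is nondecreasing in $s$. It also allows crossovers, in which $c_s^2$ drops arbitrarily fast on cooling and then recovers slowly. Some restriction is needed, as the following shows.

THEOREM 1.4. (a) *If $ds/d\phi_H<0$ on $(0,\phi_1]\subset(0,\phi_*)$, then on that interval*

$$c_s^2\le\frac1{d-1}-\frac12\left(\frac{V'(\phi_H)}{V(\phi_H)}\right)^2.\tag{1.7}$$

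(b) *If $0\le c_s^2<\infty$ on the branch, then (1.7) holds on the branch, and either $\phi_*=\phi_{\max}$ or $V'(\phi_*)=0$.*

(c) *If, in addition, $s\to0$ as $\phi_H\uparrow\phi_*$ and $s/T^{d-1}$ stays away from $0$, then $\frac1{d-1}-c_s^2\ge cT^d$ for some $c>0$ and all small $T$.*

*Remark.* Monotonicity of $s/T^{d-1}$ was suggested in [7] as a possible constraint on the data. By (b), it is necessary for a stable branch. By (c), it is not sufficient, even together with (1.5): take $s/T^{d-1}$ increasing and equal to $1+T^{d+1}$ near $T=0$.

Earlier work on the inverse problem is approximate, perturbative or numerical. Gubser and Nellore [7] posed it and solved it in an adiabatic approximation, in which (1.7) is treated as an equality. Bea et al. [3] reconstructed potentials with neural networks. Buchel [5], working at $d=4$, $\nu=2$, recovered the cubic and quartic couplings from the high temperature expansion. He also found that an accurate numerical fit to the thermodynamics need not give an accurate potential. We know of no earlier proof of uniqueness or existence. The bound $c_s^2\le1/3$ for $d=4$ was obtained at high temperature by Cherman–Cohen–Nellore [6] and Hohler–Stephanov [9]; see [1] for other boundary conditions. A related question for relativistic stars was studied by Lindblom [11].

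Our proofs attach an equation of state to every level surface of $\phi$, and not just to the conformal boundary. Its slope obeys a Riccati equation as the surface moves, and the potential appears as the value of the slope at the horizon. This technique of moving the boundary and reading off the potential at the edge of the data was developed for Schrödinger operators by Simon [12]. Radial flow equations for transport coefficients appear in [10].

Differentiating the Riccati equation along the branch gives an exact reconstruction equation. In the variables of Section 2, where $g$ is a multiple of $V'/V$ and $(\Sigma,\Theta)$ are affine functions of $(\log s,\log T)$, it reads

$$\frac{2g'(\xi)}{g(\xi)}=\Sigma'\Theta''-\Theta'\Sigma''+\frac I\xi.\tag{1.8}$$

Once the curve is given, the right side is a smooth functional of the restriction of $g$ to $[0,\xi]$, in a norm weaker than $C^1$. So (1.8) is of Volterra type. It is singular at $\xi=0$, where we need a separate positivity argument.

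The paper is arranged as follows. Section 2 reduces the field equations, and Sections 3 and 4 derive (1.8). Section 5 treats the Taylor series at $\xi=0$. Theorems 1.1 and 1.2 are proved in Section 6, Theorem 1.4 in Section 7, and Theorem 1.3 in Section 8. Section 9 lists what remains open. Two appendices contain the fixed point arguments.

## 2. Reduction of the field equations

In this section, we write the field equations as a first order system. Put

$$\phi=c_dx,\quad\phi_H=c_d\xi,\quad a=d\cdot A,\quad W=-\frac V{d(d-1)},\quad g=\frac1{2W}\frac{dW}{dx},\quad\mu=\frac\nu d,\quad b=\mu(1-\mu).$$

Then $0<\mu<\frac12$, and $g(x)=x\gamma(x)$ with $\gamma$ smooth and $\gamma(0)=b$. Since $W(0)=1$, $\gamma$ determines $V$. With a dot denoting $d^{-1}\partial_r$, the field equations are

$$\ddot a=-\dot x^2,\qquad(e^a\dot h)^{\cdot}=0,\qquad(he^a\dot x)^{\cdot}=-e^agW,\qquad\dot a\dot h+h(\dot a^2-\dot x^2)=W.\tag{2.1}$$

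They imply $(he^a\dot a)^\cdot=e^aW$. Define

$$p=\frac{h\dot a}{\dot h},\quad X=-\frac{\dot x}{\dot a},\quad D=1+p(1-X^2),\quad\sigma=a-a(r_H),\quad\theta=\sigma-\log D.$$

Up to constants, $X$ and $1/p$ are the scalar variables of [8]. By (2.1), $\dot p=W/\dot h=D\dot a$ and $(pX)^\cdot=g\dot p$. In particular, $D>0$. If $g>0$ on $(0,\xi]$, we may use $x$ as the independent variable, and

$$p_x=-\frac DX,\qquad(pX)_x=g\,p_x,\qquad\sigma_x=-\frac1X,\qquad\theta_x=X-2g,\tag{2.2}$$

with $p=\sigma=\theta=0$ and $X=g(\xi)$ at $x=\xi$. The second equation shows that

$$X(x,\xi)\ \text{ is an average of }g\text{ over }[x,\xi].\tag{2.3}$$

These functions are smooth in $(x,\xi)$ up to $x=\xi$. Indeed, as functions of $p$,

$$x(p)=\xi-\int_0^p\frac XD\,dp',\qquad X(p)=\int_0^1g(x(\tau p))\,d\tau.$$

This is a contraction on a short interval $[0,p_0]$. Rescaling the interval to $[0,1]$ and using the implicit function theorem gives smoothness in $(p_0,\xi)$. Finally, $dx/dp=-g(\xi)\ne0$ at $p=0$.

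The brane is recovered from (2.2) by $h=(p/D)e^{-2\theta}\dot h(r_H)^2/W$. The value $\xi$ is regular exactly when $X/x\to\mu$ as $x\downarrow0$. In that case $p/D\to1$, and the limits

$$\Sigma(\xi)=\lim_{x\downarrow0}\,(\sigma+\mu^{-1}\log x),\qquad\Theta(\xi)=\lim_{x\downarrow0}\theta$$

exist (see Proposition 4.1). Our normalizations give $\dot h(r_H)=e^\Theta$ and $A(r_H)=\log\Lambda-\Sigma/d$. Hence

$$T=\frac{d\,\Lambda}{4\pi}e^{\Theta-\Sigma/d},\qquad s=\frac{\Lambda^{d-1}}{4G}e^{-(d-1)\Sigma/d},\qquad\frac{\Theta'}{\Sigma'}=\frac{1-(d-1)c_s^2}d.\tag{2.4}$$

## 3. Moving the boundary

For fixed $x$, the curve $\xi\mapsto(\sigma,\theta)$ is the equation of state on a level surface of the scalar. We now find how its tangent and curvature depend on $x$. The first lemma is the quasilocal first law of Brown and York [4] in our variables. Let $Q=1/D=e^{\theta-\sigma}$, $R=p/D$, and

$$m=\theta_\xi-X^2\sigma_\xi,\qquad w=\sigma_\xi\theta_{\xi\xi}-\theta_\xi\sigma_{\xi\xi}.$$

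LEMMA 3.1. *We have $R_\xi=Q\sigma_\xi$. Consequently,*

$$p_\xi=\sigma_\xi+p(\sigma_\xi-\theta_\xi),\qquad(RX^2)_\xi=Q\theta_\xi,\qquad m=2pXX_\xi.\tag{3.1}$$

*Proof.* Let $\alpha=X-2g+1/X$. By (2.2), $Q_x=\alpha Q$ and $R_x=\alpha R-1/X$. Also,

$$Q+R(1-X^2)=1.\tag{3.2}$$

Therefore $\Omega=R_\xi-Q\sigma_\xi$ obeys

$$\Omega_x=\alpha\Omega+\frac{X_\xi}{X^2}(1+RX^2-R-Q)=\alpha\Omega.$$

Since $p,\sigma,\theta$ vanish on $x=\xi$, (2.2) gives

$$p_\xi=\sigma_\xi=1/g(\xi),\qquad\theta_\xi=g(\xi)\qquad\text{at }x=\xi.\tag{3.3}$$

So $\Omega$ vanishes there, and hence everywhere. The first identity in (3.1) follows by differentiating $p=R/Q$, and the other two by differentiating (3.2). □

PROPOSITION 3.2. *We have $w=2g'/g$ at $x=\xi$, and*

$$\partial_x\sigma_\xi=\frac m{2pX^3},\qquad\partial_x\theta_\xi=\frac m{2pX},\tag{3.4}$$

$$\partial_xw=\frac{m^2}{4p^2X^5}\Big[3(\theta_\xi+X^2\sigma_\xi)+2pX^2(\sigma_\xi-\theta_\xi)\Big].\tag{3.5}$$

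*Where $\sigma_\xi\neq0$, the slope $\kappa=\theta_\xi/\sigma_\xi$ obeys the Riccati equation*

$$\kappa_x=-\frac{(\kappa-X^2)^2}{2pX^3},\qquad\kappa(\xi,\xi)=g(\xi)^2.\tag{3.6}$$

*Proof.* By (2.2), $\partial_x\sigma_\xi=X_\xi/X^2$ and $\partial_x\theta_\xi=X_\xi$. With (3.1) and (3.3), this gives (3.4) and (3.6). Since $m=O(p)$, we have $\kappa_x=0$ at $x=\xi$. Thus $\kappa_\xi=2gg'$ and $w=\sigma_\xi^2\kappa_\xi=2g'/g$ there.

One more derivative in $\xi$ gives

$$X^2w_x=X_\xi(\theta_{\xi\xi}-X^2\sigma_{\xi\xi})-mX_{\xi\xi}+2\theta_\xi X_\xi^2/X.$$

Here $\theta_{\xi\xi}-X^2\sigma_{\xi\xi}=m_\xi+2XX_\xi\sigma_\xi$. By $m=2pXX_\xi$,

$$X_\xi m_\xi-mX_{\xi\xi}=X_\xi^2\,(2pX)_\xi=X_\xi^2\,(2Xp_\xi+m/X).$$

Inserting $p_\xi$ from (3.1), we obtain (3.5). □

## 4. The reconstruction equation

To compare different potentials, and to reach $\xi=0$, we rescale. Put

$$t=\frac x\xi=e^{-u},\qquad v=\frac Xx,\qquad j=(j_1,j_2)=\Big(\xi\sigma_\xi,\frac{\theta_\xi}\xi\Big),\qquad\gamma^\xi(t)=\gamma(\xi t).$$

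With $\Gamma=\gamma^\xi$, $D=1+p(1-\xi^2t^2v^2)$ and $\hat m=j_2-t^2v^2j_1$, equations (2.2) and (3.4) become

$$\frac{dp}{du}=\frac Dv,\quad\frac{dv}{du}=v+\frac{(\Gamma(t)-v)D}{pv},\quad\frac{dj_1}{du}=-\frac{\hat m}{2pt^2v^3},\quad\frac{dj_2}{du}=-\frac{\hat m}{2pv}.\tag{4.1}$$

The condition at the horizon is

$$(p/u,\,v,\,j_1,\,j_2)=(c^{-1},c,c^{-1},c)+O(u^{3/4}),\qquad c=\Gamma(1).\tag{4.2}$$

We now regard $\xi\in\mathbb R$ and $\Gamma$ as independent parameters. Let $\mathcal B$ be the space of $\eta\in W^{1,4}(0,1)$ with $\eta(0)=0$, normed by $\|\eta\|=\|\eta'\|_{L^4}$. Note that $|\eta(t)-\eta(t')|\le\|\eta\|\,|t-t'|^{3/4}$.

Let $\mathcal U$ be the set of $(\xi,\Gamma)\in\mathbb R\times(b+\mathcal B)$ such that $\Gamma>0$ and (4.1), (4.2) has a solution on $(0,\infty)$ with $p,v>0$ and $v(\infty)=\mu$. On $\mathcal U$, define

$$Z=\exp\int_0^\infty\Big(\frac\mu v-1\Big)du,\qquad M=\int_0^\infty(2\Gamma-v)t^2\,du,\qquad J=j(\infty),$$

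$$I=\int_0^\infty\frac{\hat m^2}{4p^2t^4v^5}\Big[3(j_2+t^2v^2j_1)+2pt^2v^2(j_1-\xi^2j_2)\Big]du.$$

The following is proved in Appendix 1.

PROPOSITION 4.1. *The set $\mathcal U$ is open. The functionals $Z,M,J,I$ are smooth on $\mathcal U$, and $J\ne0$. The functions $v$ and $j$ depend smoothly on $(\xi,\Gamma)$ in the supremum norm. As $u\to\infty$, locally uniformly on $\mathcal U$, we have $p\asymp e^{u/\mu}$, and $v-\mu$ and $j-J$ decay exponentially.*

At $\xi=0$, regard $t$ as a function of $p$. The first two equations in (4.1) then say

$$(p(1+p)t')'=-t\,\Gamma(t),\qquad t(0)=1,\qquad v=-(1+p)t'/t.\tag{4.3}$$

For $\Gamma=b$, the solution is the hypergeometric function ${}_2F_1(\mu,1-\mu;1;-p)$. By Euler's formula, it equals

$$y(p)=\int_0^1(1+p\tau)^{-\mu}d\omega(\tau),\qquad d\omega=\frac{\sin\pi\mu}\pi\,\tau^{-\mu}(1-\tau)^{\mu-1}d\tau.\tag{4.4}$$

Since $\mu<\frac12$, we have $\int\tau^{-\mu}d\omega<\infty$, and dominated convergence gives $v\to\mu$. Thus $(0,b)\in\mathcal U$.

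For a model, $\xi>0$ is regular exactly when $(\xi,\gamma^\xi)\in\mathcal U$. In particular, all small $\xi$ are regular.

THEOREM 4.2. *On the branch of any model, with the functionals evaluated at $(\xi,\gamma^\xi)$,*

$$e^{\mu\Sigma}=\xi Z,\qquad\Theta=\xi^2M,\qquad(\Sigma',\Theta')=(J_1/\xi,\ \xi J_2)\ne0,\tag{4.5}$$

*and (1.8) holds. Equivalently,*

$$\xi\gamma'(\xi)=\gamma(\xi)\Big[\tfrac12\xi(\Sigma'\Theta''-\Theta'\Sigma'')+\tfrac12I-1\Big].\tag{4.6}$$

*Proof.* The first two formulas are integrals of (2.2). The third follows because $(\sigma_\xi,\theta_\xi)$ converges as $x\downarrow0$, locally uniformly in $\xi$.

The integral of (3.5) over $(0,\xi)$ is $I/\xi$. So $w\to2g'/g-I/\xi$ as $x\downarrow0$, again locally uniformly. Now $w/(\sigma_\xi^2+\theta_\xi^2)$ is the $\xi$-derivative of the argument of $(\sigma_\xi,\theta_\xi)$. Since it converges locally uniformly, its limit is the derivative of the argument of $(\Sigma',\Theta')$. Hence the limit of $w$ is $\Sigma'\Theta''-\Theta'\Sigma''$. □

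## 5. The Taylor series at the maximum

Let $z=e^{\mu\Sigma}=\xi Z$. By Proposition 4.1, $z$ is a smooth coordinate near $\xi=0$. There the equation of state takes the form

$$\Theta=z^2f(z),\qquad f(\xi Z)=\frac M{Z^2}(\xi,\gamma^\xi),\tag{5.1}$$

with $f$ smooth up to $z=0$.

PROPOSITION 5.1. *The number $f(0)$ is positive and depends only on $\mu$. The map from the Taylor series $b+b_1x+\cdots$ of $\gamma$ to the Taylor series $f(0)+f_1z+\cdots$ of $f$ is a bijection between all real sequences $(b_n)_{n\ge1}$ and all real sequences $(f_n)_{n\ge1}$.*

*Proof.* First take $\xi=0$ and use (4.3). Since $du/v=dp/(1+p)$, we have $Z=\lim p^\mu t$. The function

$$\int_0^{t}\tau\Gamma(\tau)\,d\tau+\tfrac12p(1+p)t'^2$$

has $p$-derivative $-\frac12(1+2p)t'^2$ and vanishes at $p=\infty$. Therefore

$$M=\int_0^\infty\big[(1+2p)-(1+p)\big]t'^2\,dp=\int_0^\infty p\,t'^2\,dp>0.\tag{5.2}$$

This proves the first assertion.

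Let $Z_0,M_0$ be the values at $(0,b)$, and let $C_n$ be the derivative of $M/Z^2$ there in the direction $t^n\in\mathcal B$. Comparing coefficients of $\xi^n$ in (5.1) gives, by induction,

$$f_nZ_0^n=C_nb_n+\text{a polynomial in }b_1,\dots,b_{n-1}.$$

So it suffices to prove that $C_n>0$.

For small $\varepsilon>0$, let $t_\varepsilon$, $Z_\varepsilon$, $M_\varepsilon$ correspond to $\Gamma=b+\varepsilon t^n$. Put $\rho=Z_\varepsilon/Z_0$ and $\psi=t_\varepsilon-\rho y$. Since $v\to\mu$ for both solutions, $\psi$ and $p\psi'$ are $o(p^{-\mu})$. With $\mathcal L=\partial_p\,p(1+p)\,\partial_p+b$, we have $\mathcal L\psi=-\varepsilon t_\varepsilon^{n+1}$.

Consider

$$\chi=py'+\mu y=\mu\int_0^1(1+p\tau)^{-\mu-1}d\omega(\tau)>0.$$

Both $\chi$ and $p\chi'$ are $O(p^{\mu-1})$. The equation $\mathcal Ly=0$ says $(1+p)(py')'=-by-py'$. Multiplying by $p$ and differentiating gives $\mathcal L\chi=(py')'$. We integrate by parts; the boundary terms vanish by the stated decay:

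$$\int_0^\infty py'\psi'\,dp=-\int_0^\infty\psi\,\mathcal L\chi\,dp=-\int_0^\infty\chi\,\mathcal L\psi\,dp=\varepsilon\int_0^\infty\chi\,t_\varepsilon^{n+1}dp.$$

By (5.2), $M_\varepsilon\ge\rho^2M_0+2\rho\varepsilon\int\chi t_\varepsilon^{n+1}$. Fatou's lemma now gives $C_n\ge2Z_0^{-2}\int\chi y^{n+1}>0$. □

## 6. Uniqueness and local existence

In this section, we prove Theorems 1.1 and 1.2. Given a graph $\Theta=\Phi(\Sigma)=z^2f(z)$ with $f$ smooth up to $0$, write $\Phi''(\Sigma)=z^2\tilde f(z)$. Then $\tilde f=\mu^2(z\partial_z+2)^2f$ is smooth, and we extend it smoothly to $z<0$. Define

$$\mathcal H(\xi,\Gamma)=\Gamma(1)\Big[\tfrac12J_1^3Z^2\tilde f(\xi Z)+\tfrac12I-1\Big].\tag{6.1}$$

On an interval where $\Sigma'>0$, Theorem 4.2 shows that a model has $d^2\Theta/d\Sigma^2=\Phi''(\Sigma)$ if and only if

$$\xi\gamma'(\xi)=\mathcal H(\xi,\gamma^\xi).\tag{6.2}$$

If the interval is $(0,\ell)$, this is equivalent to $\Theta=\Phi(\Sigma)$, because an affine function of $\Sigma$ that tends to $0$ at $-\infty$ vanishes. Equations of the form (6.2) are treated in Appendix 2. We call a function *flat* if it vanishes to infinite order at $0$.

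We will also use two consequences of (2.4):

$$\frac s{T^{d-1}}=\frac{(4\pi/d)^{d-1}}{4G}e^{-(d-1)\Theta},\qquad z=\Big(\frac{d\,\Lambda}{4\pi T}\Big)^\nu e^{\nu\Theta}.\tag{6.3}$$

*Proof of Theorem 1.1.* A brane involves $V$ only on $[0,\phi_H]$, which proves one direction.

Conversely, let the arcs agree under an increasing homeomorphism $\Psi:(0,\xi_1]\to(0,\xi_2]$. By (6.3), the limit of $s/T^{d-1}$ determines $G$, and hence $\Theta$ along the arc. The asymptotics $\Theta\sim f(0)(d\Lambda/4\pi T)^{2\nu}$ then determine $\nu$ and, by Proposition 5.1, $\Lambda$. So the two arcs agree in the $(\Sigma,\Theta)$-plane, and the models have the same $f$ near $0$.

By Proposition 5.1, $\gamma_1-\gamma_2$ is flat. Both functions solve the same equation (6.2) near $0$. By Lemma A.2.1(a), they agree near $0$, and $\Psi$ is the identity there.

Let $\xi_0\le\min(\xi_1,\xi_2)$ be maximal such that $\gamma_1=\gamma_2$ and $\Psi=\mathrm{id}$ on $(0,\xi_0]$. Suppose $\xi_0<\min(\xi_1,\xi_2)$. By (4.5), both curves are immersions. Near $\xi_0$ they therefore parametrize the same embedded oriented arc. Choose a smooth function $K(\Sigma,\Theta)$ equal to the curvature along that arc. For both models and $\xi$ near $\xi_0$,

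$$\Sigma'\Theta''-\Theta'\Sigma''=(\xi^{-2}J_1^2+\xi^2J_2^2)^{3/2}\,K\big(\mu^{-1}\log(\xi Z),\,\xi^2M\big).$$

Inserting this in (4.6), we get one equation of the form (6.2) that both $\gamma_j$ solve near $\xi_0$. By Lemma A.2.1(b), $\gamma_1=\gamma_2$ slightly beyond $\xi_0$. Since the arc is embedded, $\Psi=\mathrm{id}$ there too, a contradiction.

Thus $\xi_0=\min(\xi_1,\xi_2)$. Since $\Psi(\xi_1)=\xi_2$, it follows that $\xi_1=\xi_2$. □

*Proof of Theorem 1.2.* Necessity follows from (5.1), (6.3) and $f(0)>0$.

Given (1.5), choose $G$ so that the function $\Theta$ defined by (6.3) vanishes at $T=\infty$. For each $\Lambda$, (6.3) then defines a smooth $f$ with $\Theta=z^2f(z)$ and $f(0)>0$. Choose $\Lambda$ so that $f(0)=M_0/Z_0^2$.

By Proposition 5.1 and Borel's lemma, there is a smooth $\bar\gamma$ whose function $\bar f$ has the same Taylor series as $f$. It solves (6.2) with $\bar f$ in place of $f$, so it solves (6.2) itself up to a flat error. Lemma A.2.1(c), (d) give a smooth exact solution $\gamma$ near $0$. The corresponding model has the required equation of state. □

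## 7. The speed of sound

We next use the sign in the Riccati equation. Write $\kappa_0(\xi)=\Theta'/\Sigma'$.

LEMMA 7.1. *If $\Sigma'>0$ on $(0,\ell)$, then for $0<x\le\xi<\ell$ we have $\sigma_\xi>0$ and $g(\xi)^2\le\kappa(x,\xi)\le\kappa_0(\xi)$. Moreover,*

$$\kappa_0(\xi)=g(\xi)^2+\int_0^\xi\frac{(\kappa-X^2)^2}{2pX^3}\,dx.\tag{7.1}$$

*Proof.* By (4.1),

$$j_1\frac{dj_2}{du}-j_2\frac{dj_1}{du}=\frac{\hat m^2}{2pt^2v^3}\ge0.$$

So the argument of $j$ starts in $(0,\pi/2)$ and is nondecreasing in $u$. Its limit $\vartheta(\xi)$ is continuous on $[0,\ell)$, and by hypothesis it differs from $\pi/2$ for $\xi>0$.

For fixed $t$, the function $\sigma(\xi t,\xi)=\int_0^udu'/v$ is smooth up to $\xi=0$. Applying $\xi\,d/d\xi$ to it gives $j_1-1/v$. Hence $j_1=1/v$ at $\xi=0$, and so $\vartheta(0)<\pi/2$.

Therefore $\vartheta<\pi/2$ throughout, and $\sigma_\xi>0$. The rest follows by integrating (3.6). □

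The next lemma controls the region near the conformal boundary uniformly along the branch. Below, $c$ and $C$ denote positive constants independent of $x$ and $\xi$.

LEMMA 7.2. *Let $\Sigma'>0$ and $\kappa_0\le1$ on $(0,\ell)$. Fix $\xi_0\in(0,\ell)$ and put $x_0=\xi_0/2$. Suppose that*

$$X(x,\xi)\ge cX(x,\xi_0)\qquad\text{for }x\le x_0,\quad\xi_0\le\xi<\ell.\tag{7.2}$$

*Then, for the same $x$ and $\xi$,*

$$p\ge cx^{-1/\mu},\qquad X\ge cx,\qquad c\Sigma'\le\sigma_\xi\le\Sigma'+C\Theta'.\tag{7.3}$$

*If also $\ell<\infty$, $\Sigma(\ell-)<\infty$, and $\gamma$ is Lipschitz on $[0,\ell)$ with $\gamma(\ell-)>0$, then $(\ell,\gamma^\ell)\in\mathcal U$.*

*Proof.* By Lemma 7.1 and (2.3), $X\le1$ and $0<\kappa\le1$. By (3.1), $p_\xi>0$. So the first two bounds follow from (7.2) and Proposition 4.1 at $\xi_0$.

By (3.4), $\partial_x\log\sigma_\xi=(\kappa-X^2)/(2pX^3)$. This lies between $-Cx^{1/\mu-3}$ and $C\kappa_0x^{1/\mu-3}$, which are integrable at $0$. Hence $c\le\sigma_\xi/\Sigma'\le1+C\kappa_0$, which is the third bound.

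For the last assertion, (3.1) and (7.3) give

$$|\partial_\xi\log X|=\frac{\sigma_\xi|\kappa-X^2|}{2pX^2}\le C\Sigma'x^{1/\mu-2}.$$

Integrating in $\xi$, we see that $X/x\to\mu$ as $x\downarrow0$, uniformly on $[\xi_0,\ell)$.

Since $\gamma$ is Lipschitz, $\gamma^\xi\to\gamma^\ell$ in $b+\mathcal B$. The solution for $(\ell,\gamma^\ell)$ exists for all $u$, because $\min_{[x,\ell]}g\le X\le1$ and $1\le D\le1+p$. By the first two steps of Appendix 1, it is the pointwise limit of the solutions as $\xi\uparrow\ell$. So it has $v(\infty)=\mu$. □

*Proof of Theorem 1.4.* Since $g^2=\frac{d-1}{2d}(V'/V)^2$, part (a) follows from (2.4) and (7.1).

In (b), finiteness of $c_s^2$ and (4.5) show that $\Sigma'$ never vanishes. It is positive near $0$, so (a) applies. Also $\kappa_0\le1/d\le\frac12$. Hence $X^2\le\frac12$ and $R\le2$. By (3.1), $RX^2$ increases with $\xi$, so

$$2X(x,\xi)^2\ge R(x,\xi_0)X(x,\xi_0)^2.$$

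As $R(x,\xi_0)\ge c$ for $x\le x_0$, (7.2) holds with $\ell=\phi_*/c_d$.

Suppose $\phi_*<\phi_{\max}$ and $g(\ell)>0$. Then $\sigma(x_0,\xi)=\int_{x_0}^\xi dx/X$ is bounded, so $\Sigma(\ell-)<\infty$ by (7.3). By Lemma 7.2 and the openness of $\mathcal U$, the branch continues past $\ell$. This contradiction proves (b).

In (c), $\Theta$ is increasing, and it is bounded by (6.3). Thus $e^{-\Sigma}\asymp T^d$. For $x\in[x_0/2,x_0]$, (7.3) gives $X^2\ge2c_1$ for some $c_1>0$, and $\sigma\le\Sigma+C$. Since $dp/d\sigma=D\le1+p$, we have $p\le e^\sigma\le Ce^\Sigma$ there.

For each $\xi\ge\xi_0$, either $\kappa_0\ge c_1$, or $X^2-\kappa\ge c_1$ on this interval. In the second case, (7.1) gives $\kappa_0\ge ce^{-\Sigma}$. Now use (2.4). □

## 8. Existence at all temperatures

Our goal here is Theorem 1.3. Choose $G$ and $\Lambda$ as in the proof of Theorem 1.2. The data become a graph $\Theta=\Phi(\Sigma)$ on $(-\infty,\Sigma_{\max})$. With $k=(d-1)(1+\beta)/d\in[0,1)$, condition (1.6) reads

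$$0<\Phi'\le1-k,\qquad(\log\Phi')'\ge-k/9.\tag{8.1}$$

The functional (6.1) is defined on $\mathcal O=\{(\xi,\Gamma)\in\mathcal U:\xi Z<e^{\mu\Sigma_{\max}}\}$. Continue the solution of Section 6 to a maximal interval $[0,\ell)$. It is smooth by Lemma A.2.1(d).

As long as $\Sigma'>0$, we have $\Theta=\Phi(\Sigma)$. At a first zero of $\Sigma'$, $\Theta'$ would also vanish, contrary to (4.5). So $\Sigma'>0$ and $\Theta=\Phi(\Sigma)$ on all of $(0,\ell)$. It remains to prove that $\Sigma(\ell-)=\Sigma_{\max}$.

Let $\varrho=\kappa/X^2$ and

$$n(\sigma)=k\,\frac{e^{k\sigma/4}-1}{e^{k\sigma}-1},$$

with $n=0$ if $k=0$. For $k>0$, the substitution $\tau=e^{-k\sigma/4}$ gives

$$\int_0^\infty n\,d\sigma=\int_0^1\frac{4\tau^2\,d\tau}{(1+\tau)(1+\tau^2)}=3\log2-\frac\pi2<0.51.\tag{8.2}$$

LEMMA 8.1. *For $0<x<\xi<\ell$,*

$$g'(\xi)\ge-\frac k8,\qquad X\le g(\xi)e^{k\sigma/8},\qquad\frac{1-\varrho}p\le\frac{\varrho^{-1}-1}p\le n(\sigma).\tag{8.3}$$

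*Proof.* Suppose first that $g'\ge-k/8$ on $[0,\xi]$. By (2.3), $X\le E\equiv g(\xi)+k(\xi-x)/8$. Since $dE/d\sigma=kX/8\le kE/8$, the second inequality follows. Lemma 7.1 then gives $\varrho^{-1}\le e^{k\sigma/4}$. Also $X^2\le1-k$, so $dp/d\sigma\ge1+kp$ and $kp\ge e^{k\sigma}-1$. This proves the remaining inequalities at $\xi$.

To prove the first inequality, write (1.8) as

$$2g'=\mathcal A\cdot(\log\Phi')'(\Sigma)+gI/\xi,\qquad\mathcal A=g\,\Sigma'^2\,\Theta'>0.\tag{8.4}$$

Since $0<\theta_\xi\le\sigma_\xi$, (3.5) shows that $I\ge0$. If $k=0$, we are done.

Let $k>0$. By (3.3) and (3.4),

$$\log\mathcal A=\int_0^\infty\frac{(1-\varrho)(2+\varrho^{-1})}{2p}\,d\sigma.$$

The numerator is at most $3\max(\varrho^{-1}-1,0)$. Thus, as long as $g'\ge-k/8$ on $[0,\xi]$, (8.2) gives $\log\mathcal A<0.77<\log\frac94$. Then (8.1) and (8.4) give the strict inequality $g'(\xi)>-k/8$. Since $g'(0)=b>0$, the lemma follows by continuity. □

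*Proof of Theorem 1.3.* Suppose that $\Sigma(\ell-)<\Sigma_{\max}$. Fix $\xi_0$ and $x_0$ as in Lemma 7.2, and let $\xi\in[\xi_0,\ell)$.

By (3.1) and (8.3),

$$\partial_\xi\log X=\frac{\varrho-1}{2p}\,\sigma_\xi\ge-\tfrac12n(\sigma)\sigma_\xi.$$

Integrating in $\xi$ and using (8.2), we get (7.2). By (7.3), $\sigma(x_0,\xi)$ is bounded. Now $\xi-x_0=\int_0^{\sigma(x_0,\xi)}X\,d\sigma$. The bound $X\le1$ shows that $\ell<\infty$, and the bound $X\le g(\xi)e^{k\sigma/8}$ shows that $g(\xi)\ge c$.

Consequently, $X\asymp1$ and $p\asymp\xi-x$ for $x_0\le x\le\xi$. For all $x\le\xi$, (3.3) and (3.4) give

$$\log\big(g(\xi)\sigma_\xi\big)=\int_0^\sigma\frac{1-\varrho}{2p}\,d\sigma'\le1.$$

So $\sigma_\xi$, $\theta_\xi$, $m$ and $\mathcal A$ are bounded. By (3.1), so is $p_\xi$ for $x\ge x_0$.

Next we bound $g'$. Integration by parts in (2.2) gives $pX=g(x)p+\int_x^\xi g'p\,dx'$. Differentiating in $\xi$,

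$$pX_\xi=(g(x)-X)p_\xi+\int_x^\xi g'p_\xi\,dx'.$$

By (2.3), $|g(x)-X|\le\int_x^\xi|g'|$. Hence $|m|\le C\int_x^\xi|g'|$ for $x\ge x_0$. By Hardy's inequality, the integral of (3.5) over $[x_0,\xi]$ is at most $C\int_0^\xi g'^2$. On $(0,x_0]$, (7.3) bounds (3.5) by $C(x^{2/\mu-5}+x^{1/\mu-3})$, which is integrable. So (8.4) yields

$$|g'(\xi)|\le CY(\xi),\qquad Y(\xi)=1+\int_0^\xi g'^2\,dx.$$

It follows that $(\log Y)'\le C|g'|$. But $g$ is bounded and $g'$ is bounded below, so $g'\in L^1(0,\ell)$. Therefore $Y$ and $g'$ are bounded.

By Lemma 7.2, $(\ell,\gamma^\ell)\in\mathcal U$. Since $\Sigma(\ell-)<\Sigma_{\max}$, this point lies in $\mathcal O$. By (6.2), $\gamma$ is $C^1$ up to $\ell$, and Lemma A.2.1(b) continues it beyond $\ell$. This contradicts maximality. □

## 9. Complements and open questions

1. At a first order transition, Theorem 1.1 uses the metastable and unstable arcs. The equilibrium data above the transition determine $V$ up to the horizon value at which it occurs. We make no claim about what equilibrium data alone determine beyond that point, or about families of branes other than the branch.

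2. The endpoints $\nu=d/2$ and $\nu=0$ are not covered. They include the Pilch–Warner model of [5] and the asymptotically free models of [8]. Section 3 does not use (1.2), so what is missing is the analysis at the conformal boundary.

3. We do not claim that the constant $1/9$ in (1.6) is optimal. Is there an explicit necessary and sufficient condition for existence at all temperatures?

## Appendix 1: Smooth dependence on the potential

Here we prove Proposition 4.1. Fix a point of $\mathcal U$ and let $(\xi,\Gamma)$ range over a small complex neighborhood of it. We construct the solution by uniformly convergent iterations, so it depends holomorphically on these parameters. The first two steps do not use the condition $v(\infty)=\mu$.

*Step 1: the horizon.* Let $\zeta=(p/u-c^{-1},\,v-c,\,j_1-c^{-1},\,j_2-c)$. Then (4.1) has the form $u\,d\zeta/du=L\zeta+\mathcal N(u,\zeta)$, where

$$\mathcal N(u,0)=O(u^{3/4}),\qquad\partial_\zeta\mathcal N=O(u^{3/4}+|\zeta|).$$

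The matrix $L$ is block triangular, with diagonal blocks

$$\begin{pmatrix}-1&-c^{-2}\\0&-1\end{pmatrix},\qquad\frac12\begin{pmatrix}1&-c^{-2}\\c^2&-1\end{pmatrix}.$$

Its eigenvalues are $-1,-1,0,0$, so $\|\tau^{-L}\|\le C(1+|\log\tau|)$ on $(0,1]$. The solutions obeying (4.2) are exactly the $O(u^{3/4})$ solutions of

$$\zeta(u)=\int_0^1\tau^{-L}\mathcal N(\tau u,\zeta(\tau u))\,\frac{d\tau}\tau.$$

On any sufficiently large fixed ball for the norm $\sup_{u\le u_0}u^{-3/4}|\zeta|$, this is a contraction once $u_0$ is small. In particular $\hat m^2/p^2=O(u^{-1/2})$, so the integral defining $I$ converges uniformly at $0$.

*Step 2: compact intervals.* On $[u_0,u_1]$, the system is nonsingular near the given solution, and ordinary Picard iteration applies.

*Step 3: infinity.* For the given solution, $v\to\mu$, and hence $p\to\infty$. With $q=1/p$ and $B=q+1-\xi^2t^2v^2$,

$$\frac{dq}{du}=-\frac{qB}v,\qquad\frac{dv}{du}=v+\frac{(\Gamma(t)-v)B}v.$$

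This is an $O(e^{-3u/4})$ perturbation of an autonomous system with an equilibrium at $(q,v)=(0,\mu)$. The eigenvalues there are $-1/\mu$ and $-(1-2\mu)/\mu$, both negative.

Take $\delta>0$ small and $u_1$ large, and then shrink the neighborhood. Variation of constants gives a contraction on a small ball for the norm $\sup_{u\ge u_1}e^{\delta(u-u_1)}(|q|+|v-\mu|)$. Hence $\mathcal U$ is open and $v-\mu=O(e^{-\delta u})$.

It follows that $d\log p/du=1/\mu+O(e^{-\delta u})$, so $|p|\asymp e^{u/\mu}$. The linear system for $j$ then has coefficients $O(e^{-(1/\mu-2)u})$. Thus $j$ converges exponentially to a nonzero limit. All the integrals converge uniformly, and $v,j$ are uniformly bounded. So they are holomorphic in the parameters, and hence smooth. □

## Appendix 2: A singular Volterra equation

Let $\mathcal H$ be a smooth real function on an open set $\mathcal O\subset\mathbb R\times(b+\mathcal B)$. A *solution* is a $C^1$ function $\gamma$ with $\gamma(0)=b$ and $(\xi,\gamma^\xi)\in\mathcal O$ that obeys (6.2).

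Let $E_N$ be the space of $\eta\in C^1[0,\ell]$ with $\eta(0)=0$ and $x^{1-N}\eta'\in C[0,\ell]$, normed by $\|\eta\|_N=\sup|x^{1-N}\eta'|$. Let $E_\infty=\bigcap_NE_N$.

LEMMA A.2.1. (a) *Two solutions on $[0,\ell]$ whose difference lies in $E_\infty$ agree near $0$.*

(b) *Let $\ell>0$, $\gamma\in C^1[0,\ell]$ and $(\ell,\gamma^\ell)\in\mathcal O$. Then $\gamma$ has a continuous extension that is $C^1$ and obeys (6.2) on some $[\ell,\ell+\delta]$. Any two such extensions agree near $\ell$.*

(c) *Let $(0,b)\in\mathcal O$, and let $\bar\gamma\in C^\infty(\mathbb R)$, $\bar\gamma(0)=b$, obey (6.2) up to a flat error. Then there is a solution near $0$ with $\gamma-\bar\gamma\in E_\infty$.*

(d) *Any continuation of the solution in (c) to an interval $[0,\ell')$ is smooth there.*

*Proof.* The basic estimate is

$$\|\eta^\xi\|=\Big(\int_0^1|\xi\eta'(\xi t)|^4dt\Big)^{1/4}\le(4N-3)^{-1/4}\xi^N\|\eta\|_N.\tag{A.2.1}$$

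For (a) and (c), choose a convex neighborhood of $(0,b)$ on which $\|\partial_\Gamma\mathcal H\|\le C$. Take $N$ with $C(4N-3)^{-1/4}\le\frac12$.

(a) On a short interval, the difference $\eta$ obeys $\|\eta\|_N\le\frac12\|\eta\|_N$, so it vanishes.

(b) Take $\gamma'$ on $[\ell,\ell+\delta]$ as the unknown. Changing it by at most $\varepsilon$ changes $\gamma^\xi$ by at most $\xi^{3/4}\delta^{1/4}\varepsilon$ in $\mathcal B$. So (6.2) is a contraction on any sufficiently large fixed ball in the supremum norm once $\delta$ is small.

(c) For $\eta=\gamma-\bar\gamma$, the equation is

$$\xi\eta'(\xi)=e(\xi)+\int_0^1\partial_\Gamma\mathcal H(\xi,\bar\gamma^\xi+\tau\eta^\xi)[\eta^\xi]\,d\tau,\tag{A.2.2}$$

with $e$ smooth and flat. For small $\ell$, (A.2.1) shows that this is a contraction on the unit ball of $E_N$. The same holds for every larger $N$ on a shorter interval. The unit balls are nested when $\ell\le1$, so the fixed points agree near $0$. Hence $\eta\in E_\infty$.

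(d) We use the parameter trick of Angenent [2]. Fix $\ell<\ell'$. For $\lambda$ near $1$, the function $\eta_\lambda(x)=\eta(\lambda x)$ depends continuously on $\lambda$ in $E_N$ and solves

$$\xi\eta_\lambda'(\xi)=\mathcal H(\lambda\xi,\bar\gamma^{\lambda\xi}+\eta_\lambda^\xi)-\lambda\xi\bar\gamma'(\lambda\xi).$$

The right side, divided by $\xi^N$, is a smooth $C[0,\ell]$-valued function of $(\lambda,\eta_\lambda)\in\mathbb R\times E_N$. Near $\xi=0$ this follows by writing it as in (A.2.2), and elsewhere the weight plays no role.

Since $\partial_\Gamma\mathcal H$ is bounded on the compact curve $\{(\xi,\gamma^\xi):0\le\xi\le\ell\}$, (A.2.1) shows that the derivative in $\eta_\lambda$ at $(1,\eta)$ has norm less than $1$ for all large $N$. By the implicit function theorem, $\lambda\mapsto\eta_\lambda\in E_N$ is smooth.

Thus $\eta$ is smooth on $(0,\ell]$, and $(x\partial_x)^i\eta=O(x^N)$ for all $i$ and all large $N$. So $\eta$ is smooth and flat at $0$ as well. □
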